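\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Highly nonrepetitive sequences: winning strategies from a weighted vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\flr}[1]{\left\lfloor #1 \right\rfloor}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
Pegden used an extension of the Lov\'asz Local Lemma to show that a player who chooses only every $(t+1)$st digit of a binary sequence can keep long identical blocks exponentially far apart, with the best possible exponent. We prove this by a one-paragraph induction. Each distance carries a weight and votes for the digit which would prolong a repetition at that distance, and the player picks the digit which loses the vote. The strategy is explicit, and it is the same for every $t$.
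\end{abstract}

\section{Introduction}

Thue \cite{thue} discovered in 1906 that three symbols suffice to write an infinite sequence in which no block is immediately repeated. With two symbols short repetitions are unavoidable, but Beck \cite{beck} showed that long ones can be kept very far apart: there is a binary sequence in which identical blocks of any large length $n$ are at distance greater than $(2-\ep)^n$. Here the \emph{distance} between two blocks is the difference of their starting positions, and the blocks may overlap.

Pegden \cite{pegden} proved that such a sequence can be built against opposition. In the \emph{$(1:t)$ binary sequence game}, two players write a sequence $\alpha_1\alpha_2\alpha_3\dots$ of 0's and 1's from left to right. In each round Player 1 writes one digit and then Player 2 writes $t$ digits. The main result of \cite{pegden} (Theorem 1.3 there for $t=1$, and Theorem 1.4 in general) is the following.

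\begin{theorem}[Pegden]\label{t.main}
Let $0<\ep<2$ and $t\geq 0$. There are a number $N$ and a strategy for Player 1 in the $(1:t)$ binary sequence game under which identical blocks of length $n>N$ are always at distance greater than $(2-\ep)^{n/(t+1)}$.
\end{theorem}

The case $t=0$ is Beck's theorem, and for no $t$ can $2-\ep$ be replaced by $2+\ep$ \cite{pegden}. Pegden's proof establishes a `Lefthanded' Local Lemma, applies it to random play against a fixed strategy of Player 2, and concludes by determinacy and compactness. He notes that the resulting strategy might have no finite description. Mourad \cite{mourad} proved a computable Lefthanded Local Lemma, which for $t=1$ yields a winning line of play computable from any given strategy of Player 2.

The simplest earlier argument we know of is that of Rosenfeld and Shen \cite{RS}, who treat the case without an opponent. Building on Miller \cite{miller}, they analyze an auxiliary game on a tree, in which forbidden future words receive weights. They then forbid, at each step and for each large length, all the continuations which would repeat a recent block. Overlapping blocks need an extra argument, since the word to be forbidden has not yet been written in full.

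Our proof keeps a single number for each distance, and this number depends only on the past. Say that a move $\alpha_m$ of Player 1 \emph{copies at distance $d$} if $m>d$ and $\alpha_m=\alpha_{m-d}$. At any moment, the \emph{streak} $r_d$ is the largest $r\geq0$ such that the last $r$ moves of Player 1 all copy at distance $d$. Theorem \ref{t.main} is an immediate consequence of the next statement.

\begin{theorem}\label{t.streak}
For every $1<\mu<2$ there are a constant $c>0$ and a strategy for Player 1 which ensure that
\[
d\geq c\mu^{r_d}\qquad\text{for all $d\geq1$, at all times.}
\]
This holds whichever positions belong to Player 2, and whatever he writes in them.
\end{theorem}

Both theorems are proved in Section \ref{s.main}, using no outside result beyond the convergence of $\sum d^{-s}$ for $s>1$. There is no probability, determinacy or compactness, and there is no auxiliary game or list of forbidden words. Block lengths do not enter the induction, and neither overlaps nor the moves of Player 2 need any separate treatment. A rounded version of the strategy runs in polynomial time, so a finite description does exist. In Section \ref{s.var} we use the same rule to reprove two further results on sequence games.

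The mechanism has a long history. Choosing the lighter side of a potential goes back to Erd\H{o}s and Selfridge \cite{ES}. Inflating the surviving weight by a factor less than 2, so as to leave room for new weight at every step, is the idea of \cite{miller,RS}. Our rule can also be read as the weighted majority algorithm of Littlestone and Warmuth \cite{LW} played in order to lose, with weights replenished as in the Fixed Share algorithm of Herbster and Warmuth \cite{HW}. What we add is the choice of the distances themselves as the voters, weighted by their streaks.

\section{An easier task}

This section is only motivation. Suppose Player 1 cares about just one stretch of $r$ of his moves, and just the distances $d<2^r$. He wants each of these distances to be missed by some move of the stretch. When he is to choose $\alpha_m$, each distance $d<m$ which has not yet been missed votes for $\alpha_{m-d}$, and he plays the less popular digit. At most half of the voters survive each move, so none survives all $r$.

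In the real game a stretch may begin at any move, so a distance must be readmitted as soon as it is eliminated. Moreover there are infinitely many distances. We therefore readmit distances with small, summable weights, and we multiply the weights of the survivors by slightly less than 2. The slack pays for the readmissions.

\section{Identical blocks can be kept far apart}\label{s.main}

\begin{proof}[Proof of Theorem \ref{t.streak}]
Choose $s>1$ with $\mu^s<2$, and then $c>0$ so small that $\sum_{d\geq1}(c/d)^s\leq 1-\mu^s/2$. Give each distance $d$ the weight
\[
w_d=\left(\frac{c\mu^{r_d}}{d}\right)^{s}.
\]
When Player 1 is to choose $\alpha_m$, each $d<m$ votes for the digit $\alpha_{m-d}$ with weight $w_d$. He plays the digit which receives less weight, or 0 in case of a tie.

We claim that $\sum_d w_d\leq1$ at all times. This is true at the start, when all streaks are 0, and the moves of Player 2 change no streak. Suppose it is true before a move of Player 1. The distances at which this move copies are those which voted for it, so their total weight is at most $\frac12$. Their streaks grow by one, which multiplies their weights by $\mu^s$. Every other streak becomes 0. Hence the new total is at most
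\[
\frac{\mu^s}{2}+\sum_{d\geq1}\left(\frac cd\right)^s\leq1,
\]
proving the claim. In particular $w_d\leq1$, that is, $d\geq c\mu^{r_d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Use the strategy above with $\mu=2-\ep/2$. Suppose two identical blocks of length $n$ are at distance $d$. The later block contains at least $\flr{n/(t+1)}$ moves of Player 1, and all of them copy at distance $d$. So $r_d\geq\flr{n/(t+1)}$ when that block is completed, and
\[
d\geq c\mu^{n/(t+1)-1}.
\]
As $\mu>2-\ep$, this exceeds $(2-\ep)^{n/(t+1)}$ once $n$ is larger than some $N$ depending only on $\ep$ and $t$.
\end{proof}

For large $n$ the last bound even exceeds $(2-\ep)^{n/(t+1)}+n$, so the theorem also holds if distance is taken to mean the number of digits between the blocks.

To play in exact arithmetic, fix rationals $s>1$ and $\lambda$ with $\mu^s\leq\lambda<2$. Use the weights $a\lambda^{r_d}/\flr{d^s}$, where $a>0$ satisfies $\sum_d a/\flr{d^s}\leq1-\lambda/2$. The same induction gives $d\geq a^{1/s}\mu^{r_d}$. The factor $a$ does not affect the vote, so $\alpha_m$ is found by comparing two sums of fewer than $m$ rationals, each having $O(m)$ bits. This takes time polynomial in $m$.

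\section{Other sequence games}\label{s.var}

Nothing in this section is needed for Theorem \ref{t.main}.

\subsection{Adjacent blocks can be kept very different}

The second result of \cite{pegden} on binary games (Theorem 1.5 there) needs only one change: a missed distance now loses part of its weight instead of being reset.

\begin{theorem}[Pegden]\label{t.adj}
Let $\ep>0$ and $t\geq0$. There are a number $N$ and a strategy for Player 1 in the $(1:t)$ binary sequence game under which adjacent blocks of length $n>N$ always differ in at least $\left(\frac1{2t+2}-\ep\right)n$ places.
\end{theorem}

\begin{proof}
Fix $0<\beta<\frac12$ with $\beta>\frac12-\ep$, and put $\gamma=2\beta^\beta(1-\beta)^{1-\beta}$. Then $\gamma>1$, since the binary entropy of $\beta$ is less than 1. Choose $\theta$ with $1/\gamma<\theta<1$, and let $p_d=\frac{1-\theta}{d(d+1)}$, so that $\sum_d p_d=1-\theta$.

Start with $w_d=p_d$, and let Player 1 play the loser of the vote as before. After each of his moves, replace $w_d$ by
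\[
\begin{cases}
p_d+2\theta(1-\beta)w_d&\text{if the move copies at distance $d$,}\\
p_d+2\theta\beta w_d&\text{otherwise.}
\end{cases}
\]
Suppose the total weight before a move is $W\leq1$. The distances at which the move copies have total weight $C\leq W/2$, so the new total is
\[
1-\theta+2\theta\bigl(\beta W+(1-2\beta)C\bigr)\leq1-\theta+\theta W\leq1.
\]
Thus $p_d\leq w_d\leq1$ at all times.

Consider two adjacent blocks of length $n$. The second contains $r\geq\flr{n/(t+1)}$ moves of Player 1. Let $b$ be the number of these which do not copy at distance $n$, so that the blocks differ in at least $b$ places. If $b\leq\beta r$, then following $w_n$ through these $r$ moves, and using $\beta<1-\beta$, we get
\[
1\geq p_n(2\theta)^r(1-\beta)^{r-b}\beta^b\geq p_n(\theta\gamma)^r.
\]
This is false for large $n$, because $\theta\gamma>1$ and $1/p_n$ is quadratic in $n$. So for large $n$ we have $b>\beta\flr{n/(t+1)}\geq\left(\frac1{2t+2}-\ep\right)n$.
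\end{proof}

\subsection{Squares can be avoided with six symbols}

Now let the players alternate, choosing from a larger alphabet. Pegden \cite{pegden} showed that with 37 symbols Player 1 can prevent all adjacent identical blocks of length at least 2, and he asked for an explicit strategy. Grytczuk, Kozik and Micek \cite{GKM} lowered the number of symbols to 6 by entropy compression, and Rosenfeld \cite{ros} reached the optimal value 4 with the aid of a computer. Merca\c{s} and Nowotka \cite{MN} gave an explicit strategy for 7 symbols. Voting gives an explicit strategy for 6.

\begin{theorem}\label{t.six}
In the alternating game on six symbols, let each distance $d$ with $2\leq d<m$ vote for $\alpha_{m-d}$ with weight $w_d=(5/2)^{r_d-\flr{d/2}}$. If Player 1 always takes $\alpha_m$ to be a symbol receiving the least weight, then no two adjacent blocks of length at least 2 are identical.
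\end{theorem}

\begin{proof}
When all streaks are 0, we have $\sum_{d\geq2}w_d=2\sum_{j\geq1}(2/5)^j=\frac43$. Suppose $\sum_{d\geq2}w_d\leq\frac{16}7$ before a move of Player 1. After the move, the distances $d\geq 2$ at which it copies have total weight at most $\frac52\cdot\frac16\cdot\frac{16}7=\frac{20}{21}$, and the others have streak 0. The new total is at most $\frac{20}{21}+\frac43=\frac{16}7$, so this bound persists. It follows that every $d\geq2$ always has $r_d=0$ or $w_d<1$, and in either case $r_d<\flr{d/2}$. But two adjacent identical blocks of length $d$ would produce a streak $r_d\geq\flr{d/2}$.
\end{proof}

\section{Further questions}

For $0<\ep\leq1$ and $\mu=2-\ep/2$, one may take $s=1+\ep/8$ and $c=\ep^2/144$ in Section \ref{s.main}. Indeed, then $1-\mu^s/2\geq1-e^{-\ep/8}\geq\ep/16$ and $\sum_d d^{-s}\leq9/\ep$. Since $\mu/(2-\ep)\geq1+\ep/4\geq e^{\ep/5}$, Theorem \ref{t.main} holds with
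\[
N=\frac{5(t+1)}{\ep}\ln\frac{288}{\ep^2}.
\]

\begin{question}
How fast must the least admissible $N$ grow as $\ep\to0$?
\end{question}

Theorem \ref{t.six} uses two symbols more than are necessary.

\begin{question}
Is there a voting rule, verifiable by hand, which wins that game on four or five symbols?
\end{question}

\end{document}
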